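# A Short Proof of the Regret Bound for Batch Policy Learning in Average Reward Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the regret bound of Liao, Qi, Wan, Klasnja and Murphy (2022) for the policy that maximizes a doubly robust estimate of the long-term average reward. With $n$ trajectories and $p$ policy parameters, their bound is of order $\sqrt{p/n}+pn^{-\beta_k}$. We give a short proof whose only probabilistic tools are the inequalities of Hoeffding and Bernstein. It pairs a crude bound for the ratio estimator with the projected Bellman error, which the value estimator controls by construction. The argument removes the second term of the bound, holds for every $n$, and does not use the mixing and identification assumptions of the original theorem.

## 1. Introduction

A mobile health intervention makes treatment decisions several times a day over many months. Its quality is naturally measured by the long-term average reward in a Markov Decision Process (MDP), and its policy is often learned from a completed study. For this problem, Liao et al. (2022) maximize a doubly robust estimator of the average reward over a class with $p$ parameters. The estimator involves two policy-dependent nuisance functions, a relative value function and a ratio function. Both are fitted by the coupled least squares method of Antos, Szepesvári and Munos (2008), Farahmand et al. (2016) and Liao, Klasnja and Murphy (2021).

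The main result of Liao et al. (2022), their Theorem 5.1, concerns the learned policy $\hat\pi_n$. For any integer $k\ge2$ and all sufficiently large $n$, with probability at least $1-\delta$,

$$
\operatorname{Regret}(\hat\pi_n)\le C(\delta)\big(p^{1/2}n^{-1/2}+pn^{-\beta_k}\big),\qquad \beta_k=\frac{1-(1-\alpha)2^{-k+1}}{1+\alpha},\tag{1.1}
$$

where $\alpha\in(0,1)$ is an entropy exponent. Their proof first establishes nearly optimal $L_2$ rates for both nuisance functions. This takes two peeling arguments, Talagrand's inequality, a $k$-fold improvement of the ratio rate, a value function analysis referred to earlier work, and an inversion of the Bellman operator. Uniformity over policies then uses perturbation theory for Markov chains. Qi and Liao (2020) also go through uniform rates for both nuisance functions, for a robust version of the criterion.

In this paper we show that these rates are not needed. Up to a centered empirical average, the error of the doubly robust estimator is the inner product of the fitted temporal difference with the error of the ratio estimator. The latter lies in the span of the class onto which Bellman errors are projected, so only the *projected* Bellman error matters. This is the quantity that the value estimator minimizes, and it has the usual regression rate $\rho$. Write $r$ for the target rate $\sqrt{p/n}$. One unlocalized inequality bounds the ratio error by $r/\rho$, and the product of the two bounds is $r$.

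Several ingredients come from earlier work.

- The closest idea is that of Bennett et al. (2022), who multiply a fast projected rate for one nuisance function by a slow rate for the other in order to avoid conditions on ill-posedness. They treat a single functional, with minimax estimators and cross-fitting. Relatedly, Uehara et al. (2021) obtain $n^{-1/2}$ bounds for discounted policy evaluation without convergence of the nuisance estimators.
- Our expansion of the ratio criterion is the one in Lemma B.2 of Liao et al. (2022), and $r/\rho$ corresponds to the initial rate from which their iteration starts.
- Chaining, and rescaling a function by its penalty, are standard (van de Geer, 2000).

Our contribution is to show that the initial rate already yields the full theorem, for every $\alpha<1$ and without sample splitting. A single bounded function class carries all of the probability.

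Sections 2 and 3 describe the model and the estimators. Section 4 states the theorem and Section 5 discusses it. The proof is in Appendices A–C. Appendix D contains an example that is not part of the proof.

## 2. Problem Setup

The data are $n$ independent copies of a trajectory $(S_1,A_1,\dots,S_T,A_T,S_{T+1})$ with finite state space $\mathcal S$ and finite action space $\mathcal A$. Given the past, $S_{t+1}$ has distribution $P(\cdot\mid S_t,A_t)$. Actions may depend on the whole history. The reward is a known function $R(s,a,s')$ with $|R|\le R_{\max}$.

For a function $u(s,a,s')$, let $\mathbb Pu$ be the expectation of $T^{-1}\sum_{t=1}^Tu(S_t,A_t,S_{t+1})$, and let $\mathbb P_nu$ be the sample mean of this quantity over the $n$ trajectories. If $u$ depends on the data, it is held fixed in $\mathbb Pu$. Put $\|u\|^2=\mathbb Pu^2$ and $\|u\|_n^2=\mathbb P_nu^2$. Let $d_D(s,a)=T^{-1}\sum_{t=1}^T\Pr(S_t=s,A_t=a)$.

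Let $\Pi=\{\pi_\theta:\theta\in\Theta\subset\mathbb R^p\}$ be a class of stationary Markov policies.

**Assumption 1.** Every $\pi\in\Pi$ induces an irreducible Markov chain on $\mathcal S$.

**Assumption 2.** Given any history, each action has probability at least $p_{\min}>0$. Moreover, $d_D(s,a)>0$ for all $(s,a)$.

Let $d^\pi$ be the stationary distribution under $\pi$. The average reward $\eta^\pi$ is the mean of $R$ under $d^\pi(s)\pi(a\mid s)P(s'\mid s,a)$, and

$$\operatorname{Regret}(\pi)=\sup_{\pi'\in\Pi}\eta^{\pi'}-\eta^\pi .$$

## 3. Doubly Robust Estimator and Nuisance Functions

### 3.1. Relative value and ratio functions

For a state-action function $f$ and $\eta\in\mathbb R$, define

$$
B^\pi f(s,a,s')=f(s,a)-\sum_{a'}\pi(a'\mid s')f(s',a'),
$$

$$
\Gamma^\pi(\eta,f)=R-\eta-B^\pi f,\qquad \Delta^\pi(f)=1-B^\pi f .
$$

The ratio function and its scaled version are

$$\omega^\pi(s,a)=\frac{d^\pi(s)\pi(a\mid s)}{d_D(s,a)},\qquad e^\pi=\frac{\omega^\pi}{\|\omega^\pi\|^2}.$$

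Since $\mathbb P[\omega^\pi u]$ is the mean of $u$ along the stationary chain,

$$
\mathbb Pe^\pi=\|\omega^\pi\|^{-2},\qquad \mathbb P[e^\pi(R-\eta^\pi)]=0,\qquad \mathbb P[e^\pi B^\pi f]=0\quad\text{for every }f.\tag{3.1}
$$

Fix a reference pair $(s^*,a^*)$. Let $\tilde Q^\pi$ and $\tilde H^\pi$ be the relative value functions for the rewards $R$ and $1-e^\pi$, shifted to vanish at that pair. The second reward has stationary mean zero. The two functions are thus defined by the Bellman equations (Puterman, 1994, Section 8.2)

$$
\mathbb E[\Gamma^\pi(\eta^\pi,\tilde Q^\pi)\mid s,a]=0,\qquad \mathbb E[\Delta^\pi(\tilde H^\pi)\mid s,a]=e^\pi(s,a).\tag{3.2}
$$

### 3.2. Coupled estimators

Let $\mathcal F$ and $\mathcal G$ be classes of state-action functions with penalties $J_1$ and $J_2$. A *response* is a function $y=\Gamma^\pi(\eta,f)$ or $y=\Delta^\pi(f)$ with $\pi\in\Pi$ and $f\in\mathcal F$. For responses of the second kind we set $\eta=0$. The projection of $y$ and its penalized fit are

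$$
g^*(y)\in\operatorname*{argmin}_{g\in\mathcal G}\|y-g\|^2,\qquad
\hat g(y)\in\operatorname*{argmin}_{g\in\mathcal G}\big\{\|y-g\|_n^2+\lambda J_2^2(g)\big\}.\tag{3.3}
$$

The nuisance estimators are

$$
(\tilde\eta^\pi,\hat Q^\pi)\in\operatorname*{argmin}_{\eta\in\mathbb R,\,f\in\mathcal F}\big\{\|\hat g(\Gamma^\pi(\eta,f))\|_n^2+\lambda J_1^2(f)\big\},\tag{3.4}
$$

$$
\hat H^\pi\in\operatorname*{argmin}_{f\in\mathcal F}\big\{\|\hat g(\Delta^\pi(f))\|_n^2+\lambda J_1^2(f)\big\},\qquad \hat e^\pi=\hat g(\Delta^\pi(\hat H^\pi)).\tag{3.5}
$$

The doubly robust estimator and the learned policy are

$$
\hat\eta^\pi=\frac{\mathbb P_n[\hat e^\pi(R-B^\pi\hat Q^\pi)]}{\mathbb P_n\hat e^\pi},\qquad \hat\pi_n\in\operatorname*{argmax}_{\pi\in\Pi}\hat\eta^\pi.\tag{3.6}
$$

These are the estimators in Theorem 5.1 of Liao et al. (2022), where all four tuning parameters share one value $\lambda$. As there, the optimizers are taken to exist. Ties and zero denominators may be resolved arbitrarily.

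### 3.3. Normal equations

When $\mathcal G$ is a linear space containing $e^\pi$, the first-order conditions for (3.3) give

$$
\mathbb P[(y-g^*(y))\,g]=0\quad\text{for all }g\in\mathcal G,\tag{N1}
$$

$$
\mathbb P_n[(y-\hat g(y))\,e^\pi]=\lambda J_2(\hat g(y),e^\pi),\tag{N2}
$$

where $J_2(\cdot,\cdot)$ is the inner product that induces $J_2$. The same is true when the linear space is cut down by a sup-norm bound that the minimizer does not attain.

Liao et al. (2022) treat these equations as consequences of optimality. They use (N1) at the start of the proof of their Lemma B.1, and (N2) in Step II of the proof of their Lemma B.2. Both are written there for the ratio problem; the proof for the value problem, which uses the same $\mathcal G$, is omitted.

We follow this convention, and need it only at the following responses. We say that *the normal equations hold* if, for every $\pi\in\Pi$,

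- (N1) holds at $\Gamma^\pi(\tilde\eta^\pi,\hat Q^\pi)$ and $\Delta^\pi(\hat H^\pi)$;
- (N2) holds at $\Delta^\pi(\hat H^\pi)$ and $\Delta^\pi(\tilde H^\pi)$.

Some convention of this kind has to be part of the theorem: Appendix D shows that (1.1) is false for arbitrary sets $\mathcal F$ and $\mathcal G$.

## 4. Theoretical Results

Write $N(\epsilon,\cdot)$ for covering numbers in the sup norm.

**Assumption 3.** The set $\Theta$ is compact, and $|\pi_\theta(a\mid s)-\pi_{\theta'}(a\mid s)|\le L_\Theta\|\theta-\theta'\|_2$ for all $\theta,\theta',s,a$.

**Assumption 4.** The classes $\mathcal F$ and $\mathcal G$ have the following properties.

- (4-1) Their members are bounded in absolute value by $F_{\max}$ and $G_{\max}$, respectively.
- (4-2) Every $f\in\mathcal F$ vanishes at $(s^*,a^*)$.
- (4-3) $J_1$ and $J_2$ are seminorms induced by inner products.
- (4-4) For some $C_1>0$ and $\alpha\in(0,1)$, the sets $\mathcal F_M=\{f\in\mathcal F:J_1(f)\le M\}$ and $\mathcal G_M=\{g\in\mathcal G:J_2(g)\le M\}$ both satisfy $\log N(\epsilon,\cdot)\le C_1(M/\epsilon)^{2\alpha}$ for all $\epsilon,M>0$.

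**Assumption 5.** There are finite constants $J_{\max},C_2,C_3$ with the following properties.

- (5-1) For all $\pi\in\Pi$, we have $\tilde Q^\pi,\tilde H^\pi\in\mathcal F_{J_{\max}}$ and $0,e^\pi\in\mathcal G$.
- (5-2) Every response satisfies $J_2(g^*(y))\le C_2(1+|\eta|)+C_3J_1(f)$.

*Remark 1.* All of these are implied by Assumptions 1–6 of Liao et al. (2022). We have dropped their mixing condition (3-3) and their identification conditions (5-3) and (6-3). The factor $1+|\eta|$ weakens their (5-4), so that it can hold when $\mathcal G$ is a linear space.

**Theorem 4.1.** *Let $\lambda=Ln^{-1/(1+\alpha)}$ with $L>0$. Fix $\delta\in(0,1)$ and put $q=p+\log(8/\delta)$.*

*(i) Suppose Assumptions 1–5 hold. For every $n\ge1$ there is an event of probability at least $1-\delta$ on which, whenever the normal equations hold,*

$$
\operatorname{Regret}(\hat\pi_n)\le C\sqrt{q/n}.\tag{4.1}
$$

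*(ii) Suppose $\mathcal F$ and $\mathcal G$ are linear spaces and Assumptions 1–5 hold except for (4-1). If $q\le n^{\alpha/(2+2\alpha)}$, then (4.1) holds with probability at least $1-\delta$.*

*The constant $C$ depends only on $L$, $\alpha$, $R_{\max}$, $p_{\min}$, $L_\Theta$, $\operatorname{diam}(\Theta)$, $C_1$, $C_2$, $C_3$, $J_{\max}$ and $\sup_\pi\|\omega^\pi\|$, and in (i) also on $F_{\max}$ and $G_{\max}$.*

*Remark 2.* Since $q\le p\{1+\log(8/\delta)\}$, part (i) gives (1.1) for all $k$ and all $n$, without the term $pn^{-\beta_k}$. The constant involves neither $|\mathcal S|$ nor $\min d_D$. The reward bound $R_{\max}$ is not in the list printed in the original theorem, but it enters the constant there too, through their Theorem B.1 and Appendix C.

*Remark 3.* A nonzero linear space cannot satisfy (4-1). Part (ii) is therefore the version that applies to unconstrained kernel ridge regression, where the normal equations are automatic. The proofs of the two parts differ only in one paragraph of Appendix C.

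## 5. Discussion

*The omitted assumptions.* Mixing and identification conditions serve to convert a small projected Bellman error into a small error for the relative value function. Our proof never makes this conversion. It also needs no continuity of the nuisance functions in $\theta$, because they lie in fixed penalty balls whose entropy is already controlled.

*Inference.* We control the error caused by estimating the ratio only to order $n^{-1/2}$. This is enough for regret. The limit theorem of Liao et al. (2022, Theorem 5.2) needs a remainder of smaller order and is not addressed here.

## Appendix A. Bounds for the Nuisance Estimators

We write $a\lesssim b$ if $a\le Cb$ for a constant of the kind allowed in Theorem 4.1, and $a\asymp b$ if also $b\lesssim a$. Put

$$
r=\sqrt{q/n},\qquad \rho=\max\big\{n^{-1/(2+2\alpha)},\ (q/n)^{1/(2+\alpha)}\big\},\qquad K=\rho\,n^{1/(2+2\alpha)}.
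$$

The regret never exceeds $2R_{\max}$. We may therefore assume $r\le c$, for a constant $c\in(0,1]$ chosen in Appendix B. Directly from the definitions,

$$
\lambda K^2=L\rho^2,\qquad 1\le K\le\sqrt q,\qquad \rho^2\le r,\qquad r/\rho\le r^{\alpha/(2+\alpha)}.\tag{A.1}
$$

We measure penalties in units of $K$. For $f\in\mathcal F$ and $g\in\mathcal G$, define the positive integers

$$[f]_1=1+\lfloor J_1(f)/K\rfloor,\qquad [g]_2=1+\lfloor J_2(g)/K\rfloor .$$

By (A.1),

$$
\rho^2[f]_1^2\asymp\rho^2+\lambda J_1^2(f),\qquad \rho^2[g]_2^2\asymp\rho^2+\lambda J_2^2(g).\tag{A.2}
$$

Let $\mathcal U$ be the class of all functions

$$
c_1+c_2R+c_3\frac{B^\pi f}{[f]_1}+c_4\frac{g}{[g]_2}+c_5\frac{g'}{[g']_2},\qquad |c_i|\le1,\ \ \pi\in\Pi,\ \ f\in\mathcal F,\ \ g,g'\in\mathcal G .
$$

We say that $u$ *has size at most* $m$ if $u/m\in\mathcal U$. For a response $y$, put $m(y)=|\eta|+[f]_1$. Then $y$ has size at most $m(y)$, and $[g^*(y)]_2\lesssim m(y)$ by (5-2). Hence $y-g^*(y)$ has size $\lesssim m(y)$.

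The following lemma is the only probabilistic step. It is proved in Appendix C.

**Lemma A.1 (Uniform deviations).** *Every $u\in\mathcal U$ satisfies $\|u\|_\infty\lesssim1$. With probability at least $1-\delta$, for all $m,m'>0$, all $u$ of size at most $m$ and all $v$ of size at most $m'$,*

$$
|(\mathbb P_n-\mathbb P)(uv)|\lesssim r\,m\,m',\tag{A.3}
$$

$$
|(\mathbb P_n-\mathbb P)(uv)|\lesssim\rho\,m\,(\|v\|_n+\rho\,m').\tag{A.4}
$$

For the rest of Appendices A and B, we work on this event and suppose that the normal equations hold. We fix $\pi\in\Pi$ and omit it from the notation, except in $\eta^\pi$. No constant depends on $\pi$.

**Lemma A.2 (Inner regression).** *If a response $y$ satisfies (N1), then*

$$\|\hat g(y)-g^*(y)\|_n+\rho\,[\hat g(y)]_2\lesssim\rho\,m(y).$$

*Proof.* Drop the argument $y$, put $d=\hat g-g^*$, and let $x=\|d\|_n+\rho[\hat g]_2$. Comparing $\hat g$ with $g^*$ in (3.3) and using (N1) gives

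$$
\|d\|_n^2+\lambda J_2^2(\hat g)\le2(\mathbb P_n-\mathbb P)[(y-g^*)d]+\lambda J_2^2(g^*).
$$

Here $y-g^*$ has size $\lesssim m$, and $d$ has size $\lesssim[\hat g]_2+m$. By (A.2) and (A.4), $x^2\lesssim\rho m(x+\rho m)$. Hence $x\lesssim\rho m$. ∎

Write $\hat\Gamma=\Gamma(\tilde\eta,\hat Q)$ for the fitted temporal difference.

**Theorem A.1.** *The nuisance estimators satisfy*

$$
\|\hat g(\hat\Gamma)\|_n\lesssim\rho,\qquad[\hat Q]_1\lesssim1,\tag{A.5}
$$

$$
\|\hat e-e\|_n+\rho\,[\hat e]_2\lesssim r/\rho.\tag{A.6}
$$

*Proof.* By (3.2), the true responses $\Gamma(\eta^\pi,\tilde Q)$ and $\Delta(\tilde H)$ have conditional means $0$ and $e$, which belong to $\mathcal G$. These conditional means are therefore the projections, and (N1) holds for both responses. Both have $m(y)\lesssim1$, so in particular $[e]_2\lesssim1$. Put $\bar e=\hat g(\Delta(\tilde H))$. Lemma A.2 gives

$$
\|\hat g(\Gamma(\eta^\pi,\tilde Q))\|_n\lesssim\rho,\qquad\|\bar e-e\|_n\lesssim\rho,\qquad[\bar e]_2\lesssim1.\tag{A.7}
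$$

*Value estimator.* Comparing $(\tilde\eta,\hat Q)$ with $(\eta^\pi,\tilde Q)$ in (3.4) and using (A.7) gives

$$\|\hat g(\hat\Gamma)\|_n^2+\lambda J_1^2(\hat Q)\lesssim\rho^2 .$$

By (A.2), this is (A.5).

*Ratio estimator.* Let $m=[\hat H]_1$. Lemma A.2 gives $[\hat e]_2\lesssim m$. Compare $\hat H$ with $\tilde H$ in (3.5), and expand both squared norms around $e$:

$$
\|\hat e-e\|_n^2+\lambda J_1^2(\hat H)\le\|\bar e-e\|_n^2+\lambda J_1^2(\tilde H)+2\,\mathbb P_n[e(\bar e-\hat e)].\tag{A.8}
$$

The first two terms on the right are $\lesssim\rho^2$. For the last, (N2) and (3.1) give

$$
\mathbb P_n[e(\bar e-\hat e)]=(\mathbb P_n-\mathbb P)[e\,B\hat H]-(\mathbb P_n-\mathbb P)[e\,B\tilde H]+\lambda J_2(\hat e,e)-\lambda J_2(\bar e,e).
$$

In absolute value, the two centered averages are $\lesssim rm$ by (A.3). The two penalty terms are $\lesssim\rho^2m$ by the Cauchy–Schwarz inequality and (A.2).

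Let $x=\|\hat e-e\|_n+\rho m$. Since $\rho^2\le r$ and $m\ge1$, (A.8) and (A.2) yield

$$x^2\lesssim rm\le(r/\rho)\,x .$$

Thus $x\lesssim r/\rho$, which proves (A.6). ∎

## Appendix B. Regret Bound

*Proof of Theorem 4.1.* The regret is at most $2\sup_\pi|\hat\eta^\pi-\eta^\pi|$. It is therefore enough to show that $|\hat\eta-\eta^\pi|\lesssim r$ for our fixed $\pi$.

We have $|\mathbb P_ne-\mathbb Pe|\lesssim r$ by (A.3), and $|\mathbb P_n\hat e-\mathbb P_ne|\lesssim r/\rho$ by (A.6). By (3.1) and (A.1), for small enough $c$ both $\mathbb P_ne$ and $\mathbb P_n\hat e$ are at least $\mathbb Pe/2\gtrsim1$.

**(i) Leading term.** Let $\bar\eta=\mathbb P_n[e(R-B\hat Q)]/\mathbb P_ne$ be the estimator that uses the true ratio. By (3.1), (A.3) and $[\hat Q]_1\lesssim1$,

$$
|\bar\eta-\eta^\pi|=\frac{\big|(\mathbb P_n-\mathbb P)[e\,\Gamma(\eta^\pi,\hat Q)]\big|}{\mathbb P_ne}\lesssim r.\tag{B.1}
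$$

**(ii) Remainder term.** Let $g^*=g^*(\hat\Gamma)$. By (A.5), $m(\hat\Gamma)\lesssim1+|\tilde\eta|$. Lemma A.2 and (A.5) then give $\|g^*\|_n\lesssim\rho(1+|\tilde\eta|)$.

Let $v$ lie in the linear span of $\mathcal G$ and have size at most $m'$. By (N1), (A.4) and the Cauchy–Schwarz inequality,

$$
|\mathbb P_n[\hat\Gamma v]|=\big|(\mathbb P_n-\mathbb P)[(\hat\Gamma-g^*)v]+\mathbb P_n[g^*v]\big|\lesssim\rho\,(1+|\tilde\eta|)\,(\|v\|_n+\rho m').\tag{B.2}
$$

First take $v=e$. Since $\mathbb P_n[\hat\Gamma e]=(\bar\eta-\tilde\eta)\mathbb P_ne$, we get $|\bar\eta-\tilde\eta|\lesssim\rho(1+|\tilde\eta|)$. Also $|\bar\eta|\lesssim1$ by (B.1), and $\rho\le\sqrt c$. For small enough $c$, it follows that $|\tilde\eta|\lesssim1$.

Now take

$$
v=\frac{\hat e}{\mathbb P_n\hat e}-\frac{e}{\mathbb P_ne}=\frac{\hat e-e}{\mathbb P_n\hat e}-\frac{e\;\mathbb P_n(\hat e-e)}{\mathbb P_n\hat e\;\mathbb P_ne}.
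$$

The first expression shows that $v$ has size $\lesssim[\hat e]_2$ and that $\mathbb P_nv=0$. The second shows that $\|v\|_n\lesssim\|\hat e-e\|_n$. Because $\mathbb P_nv=0$,

$$\hat\eta-\bar\eta=\mathbb P_n[(R-B\hat Q)v]=\mathbb P_n[\hat\Gamma v].$$

By (B.2) and (A.6),

$$
|\hat\eta-\bar\eta|\lesssim\rho\,\big(\|\hat e-e\|_n+\rho[\hat e]_2\big)\lesssim\rho\cdot\frac r\rho=r .
$$

Together with (B.1), this completes the proof. ∎

## Appendix C. Uniform Deviations

We use two classical inequalities (Boucheron, Lugosi and Massart, 2013, Theorems 2.8 and 2.10). Let $\bar X$ be the mean of $n$ independent copies of $X$, where $|X|\le b$, and let $x>0$. Each of the following fails with probability at most $2e^{-x}$:

$$
|\bar X-\mathbb EX|\le b\sqrt{2x/n}\qquad\text{(Hoeffding)},
$$

$$
|\bar X-\mathbb EX|\le\sqrt{2x\,\mathbb EX^2/n}+bx/n\qquad\text{(Bernstein)}.
$$

We apply them to $X=T^{-1}\sum_tw(S_t,A_t,S_{t+1})$. For this variable $|X|\le\|w\|_\infty$, and $\mathbb EX^2\le\|w\|^2$ by Jensen's inequality.

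*Proof of Lemma A.1.* **Step I: entropy.** Let $0<\epsilon\le1$. Centers of covers can be moved into the class being covered by doubling the radius, and we do this without further comment. We claim that $\mathcal F^\circ=\{f/[f]_1:f\in\mathcal F\}$ is bounded by a constant and that

$$\log N(\epsilon,\mathcal F^\circ)\lesssim(K/\epsilon)^{2\alpha}.$$

In part (i) of the theorem, $\mathcal F^\circ$ is bounded by $F_{\max}$, and its members with $[f]_1>F_{\max}/\epsilon$ are within $\epsilon$ of zero. For each of the at most $F_{\max}/\epsilon$ remaining values $j$ of $[f]_1$, the function $f/j$ lies in $j^{-1}\mathcal F_{jK}$. This set has $\epsilon$-entropy at most $C_1(K/\epsilon)^{2\alpha}$. The claim follows because $\log(1+F_{\max}/\epsilon)\lesssim\epsilon^{-2\alpha}$ and $K\ge1$.

In part (ii), the condition on $q$ gives $K=1$, and linearity gives $\mathcal F^\circ\subset\mathcal F_1$. The entropy bound is then (4-4). Moreover, $\mathcal F_1$ contains zero, and at radius $(2C_1)^{1/(2\alpha)}$ its covering number is at most $e^{1/2}<2$. One ball of that radius covers it, so it is bounded by a constant.

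The same claim holds for $\{g/[g]_2:g\in\mathcal G\}$. Hence $\mathcal U$ is bounded by a constant. Next,

$$
\|B^{\pi_\theta}f-B^{\pi_{\theta'}}f'\|_\infty\le2\|f-f'\|_\infty+|\mathcal A|\,L_\Theta\|f'\|_\infty\|\theta-\theta'\|_2,
$$

and $|\mathcal A|\le1/p_{\min}$. By the volume bound, $\Theta\times[-1,1]^5$ has $\epsilon$-entropy $\lesssim p\log(e/\epsilon)\lesssim q\epsilon^{-\alpha}$. Cover each ingredient of $\mathcal U$ separately. The bounded class $\mathcal W=\{uv:u,v\in\mathcal U\}$ then has an $\epsilon$-net inside $\mathcal W$ whose log-cardinality is at most

$$
h(\epsilon)=C_4\big\{(K/\epsilon)^{2\alpha}+q\,\epsilon^{-\alpha}\big\},
$$

for a constant $C_4\ge1$.

**Step II: chaining.** Fix $\gamma\in(0,1]$ and put $h=h(\gamma)\ge q\ge1$. For $j\ge0$, take such a net at scale $2^{-j}\gamma$. It has at most $\exp(4^{j\alpha}h)$ points. For $w\in\mathcal W$, let $w_j$ be a nearest point of the $j$th net, so that

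$$w=w_0+\sum_{j\ge1}(w_j-w_{j-1})$$

with uniform convergence.

Apply Bernstein's inequality with $x_0=2h$ to each possible $w_0$. The difference $w_j-w_{j-1}$ has at most $\exp(2\cdot4^{j\alpha}h)$ possible values, each bounded by $3\cdot2^{-j}\gamma$. Apply Hoeffding's inequality to each of them with $x_j=3\cdot4^{j\alpha}h+j$. The total failure probability is at most

$$2e^{-h}\sum_{j\ge0}e^{-j}\le4e^{-q}\le\delta/2 .$$

Since $\alpha<1$, we have $\sum_{j\ge1}2^{-j}\sqrt{x_j}\lesssim\sqrt h$. Also $\|w_0\|\le\|w\|+\gamma$. So with probability at least $1-\delta/2$,

$$
|(\mathbb P_n-\mathbb P)w|\lesssim\sqrt{\frac{h(\gamma)}n}\,\big(\|w\|+\gamma\big)+\frac{h(\gamma)}n\qquad\text{for all }w\in\mathcal W.\tag{C.1}
$$

**Step III: two scales.** With probability at least $1-\delta$, (C.1) holds for both $\gamma=1$ and $\gamma=\rho$. Apply it to $w=(u/m)(v/m')$.

For $\gamma=1$, we have $h(1)\lesssim q=nr^2$ because $K\le\sqrt q$. This gives (A.3).

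For $\gamma=\rho$, the definition of $\rho$ gives $(K/\rho)^{2\alpha}=n^{\alpha/(1+\alpha)}\le n\rho^2$ and $q\rho^{-\alpha}\le n\rho^2$. Hence $h(\rho)\lesssim n\rho^2$. Since $\|w\|\lesssim\|v\|/m'$,

$$
|(\mathbb P_n-\mathbb P)(uv)|\lesssim\rho\,m\,(\|v\|+\rho m').\tag{C.2}
$$

Taking $u=v$ in (C.2) gives $\|v\|^2\lesssim\|v\|_n^2+\rho m'(\|v\|+\rho m')$, and so $\|v\|\lesssim\|v\|_n+\rho m'$. Substituting this into (C.2) proves (A.4). ∎

## Appendix D. An Example Without the Normal Equations

This appendix is not used in the proof. It shows that the printed assumptions of Liao et al. (2022) do not imply (1.1) if the convention of Section 3.3 is dropped.

Let $\mathcal S=\mathcal A=\{-1,1\}$ and $T=1$, with $S_1,A_1,S_2$ independent and uniform. Let $R=2a+s'$ and $(s^*,a^*)=(1,1)$. Take $\Theta=\{0,1\}$, where $\pi_0$ is uniform and $\pi_1$ always selects $a=1$. Then $\tilde Q^\pi=2(a-1)$ for both policies, and

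$$
(\eta^{\pi_0},e^{\pi_0},\tilde H^{\pi_0})=(0,\,1,\,0),\qquad(\eta^{\pi_1},e^{\pi_1},\tilde H^{\pi_1})=\Big(2,\ \frac{1+a}2,\ \frac{1-a}2\Big).
$$

Take $J_1=J_2=\|\cdot\|$ and

$$
\mathcal F=\Big\{0,\ 2(a-1),\ \frac{1-a}2\Big\},\qquad\mathcal G=\Big\{0,\ 1,\ -1,\ \frac{1+a}2,\ 1+\frac a2,\ -\frac a2\Big\}.
$$

The projections $g^*(\Delta^\pi(f))$ are unique and are as follows.

| | $f=0$ | $f=2(a-1)$ | $f=(1-a)/2$ |
|---|---|---|---|
| $\pi_0$ | $1$ | $-a/2$ | $1+a/2$ |
| $\pi_1$ | $1$ | $1$ | $(1+a)/2$ |

Their condition (6-3) holds because $\mathcal F$ is finite and only $f=\tilde H^\pi$ is sent to $e^\pi$. Their (5-3) holds because the only Bellman errors of norm one are the constants $\pm1$, which lie in $\mathcal G$. The remaining conditions are immediate, since the chains mix in one step and the classes are finite and contain the true functions.

By the law of large numbers, with probability tending to one, (3.5) selects the entry of smallest norm in each row. Then $\hat e^{\pi_1}=(1+a)/2$ and $\hat e^{\pi_0}=-a/2$. Write $(A_i,S_i')$ for the action and next state in trajectory $i$. Whichever $\hat Q^\pi\in\mathcal F$ is selected,

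$$
\hat\eta^{\pi_1}\le3,\qquad\hat\eta^{\pi_0}=\frac{bn+\sum_iA_iS_i'}{\sum_iA_i}\quad\text{for some }b\in\{0,2,5/2\}.
$$

Hence the regret equals $2$ when $0<3\sum_iA_i<\sum_iA_iS_i'$. By the central limit theorem, the probability of this event tends to $\arctan(1/3)/(2\pi)>1/20$. So (1.1) fails for $\delta=1/20$.
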